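\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title[Lifetime and capacity of commuting quantum memories]{Lifetime and capacity of commuting quantum memories in three or more dimensions}
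\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a local commuting Hamiltonian in a box of side $L$ and dimension $D\ge3$, weakly coupled to a bath at inverse temperature $\beta$, cannot store a qubit for longer than $\exp(O((1+\beta)L^{D-2}))$, and that $n$ spins retain at most $O(n((1+\beta)/\log t)^{2/(D-2)})$ qubits at time $t$. No stabilizer structure or topological order is assumed, and the encoding and decoding are arbitrary. For $D=3$ both bounds are optimal as estimates uniform in $\beta$. The proof iterates a block decomposition inside thin regions of the lattice.
\end{abstract}

\maketitle

\section{Introduction}

For $D\ge3$ and $q\ge2$, let $\Lambda\subset\Z^D$ be a set of $n$ sites, each carrying a Hilbert space $\cH_x$ of dimension at most $q$. A \emph{cell} is a nonempty intersection of $\Lambda$ with a translate of $\{0,1\}^D$. On $\cH=\bigotimes_x\cH_x$, consider a commuting Hamiltonian and its Gibbs state at inverse temperature $\beta\in[0,\infty)$:
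\begin{equation}\label{eq:H}
H=\sum_p h_p,\qquad [h_p,h_{p'}]=0,\qquad \|h_p\|\le J,\qquad \sigma=\frac{e^{-\beta H}}{\Tr e^{-\beta H}},
\end{equation}
where $h_p$ is a self-adjoint operator acting on the cell $p$. A thermal bath acts through finitely many self-adjoint operators $T_{x,a}$ on each $\cH_x$. States evolve under the Davies semigroup $e^{t\cL}$ \cite{Dav74}, where
\begin{equation}\label{eq:L}
\cL\rho=\cL'\rho+\sum_{x,a,\omega}\gamma_{x,a}(\omega)\Big(T_{x,a}(\omega)\rho\, T_{x,a}(\omega)^\dagger-\tfrac12\big\{T_{x,a}(\omega)^\dagger T_{x,a}(\omega),\rho\big\}\Big).
\end{equation}
Here $T_{x,a}(\omega)=\sum_E P_{E-\omega}T_{x,a}P_E$, the $P_E$ are the spectral projections of $H$, and $\omega$ runs over the frequencies for which this operator is nonzero. The term $\cL'$ can be $-i[H,\cdot\,]$ or any other Lindblad generator with $\cL'\sigma=0$. For all such $\omega\ge0$ and all traceless operators $M$ on $\cH_x$, we assume
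\begin{equation}\label{eq:bath}
\gamma_{x,a}(-\omega)=e^{-\beta\omega}\gamma_{x,a}(\omega),\qquad
\gamma_{x,a}(\omega)\ge1,\qquad
\sum_a\|[T_{x,a},M]\|_2^2\ge\|M\|_2^2 .
\end{equation}
The first condition is detailed balance. The other two say that the bath reaches every local degree of freedom, and their normalization fixes the unit of time. We write $b=1+\beta J$.

\begin{theorem}\label{thm:life}
There is $C>0$, depending only on $D$ and $q$, with the following property. If $\Lambda$ is contained in a cube of side $L$, then for every $t\ge1$ there is an entanglement-breaking channel $\cM_t$ such that
\begin{equation}\label{eq:life}
\|e^{t\cL}-\cM_t\|_\diamond\le \exp\big(CbL^{D-2}\big)\,t^{-1/3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:cap}
There is $C>0$, depending only on $D$ and $q$, such that for every $\Lambda$ and every $t\ge2$ the quantum capacity of $e^{t\cL}$ satisfies
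\begin{equation}\label{eq:cap}
Q(e^{t\cL})\le Cn\Big(\frac{b}{\log t}\Big)^{2/(D-2)} .
\end{equation}
\end{theorem}

Let us recall the terminology. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, $S$ for the von Neumann entropy, and $I$ for mutual information. A channel is \emph{entanglement breaking} if it is a measurement followed by the preparation of a state, or equivalently if its Choi state is separable \cite{HSR03}. The diamond distance between channels $\Phi$ and $\Phi'$ is the supremum of $\|\Phi\rho-\Phi'\rho\|_1$ over all states $\rho$ of the input together with a reference system $R$. The quantum capacity is
\[
Q(\Phi)=\sup_{N\ge1}\frac1N\sup_\rho\big(-S(R\,|\,\text{output})_{\Phi^{\otimes N}\rho}\big),
\]
see \cite{Dev05}. A qubit sent through an entanglement-breaking channel has entanglement fidelity at most $1/2$. Thus, in three dimensions, Theorem~\ref{thm:life} says that every encoding and decoding scheme has failed by time $e^{O(bL)}$. Theorem~\ref{thm:cap} says that keeping qubits for a time $t$ takes at least of order $(b^{-1}\log t)^2$ spins per qubit.

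A self-correcting quantum memory is a Hamiltonian that protects a qubit against \eqref{eq:L} for a time diverging with $L$; see \cite{BLPSW16} for a survey. The first example was the four-dimensional toric code \cite{DKLP02,AHHH10}. A three-dimensional example was found recently by Balasubramanian, Davydova and Lin \cite{BDL26}, and Yuan \cite{Yua26} has since studied nearly optimal constructions in all $D\ge3$. It is therefore natural to ask how long such a memory can last and how much it can hold. In particular, can one gain by passing from Pauli stabilizer codes to non-abelian, frustrated or other commuting models?

For stabilizer codes, the argument of Bravyi and Terhal \cite{BT09} bounds the energy barrier by $O(L^{D-2})$. In that class the dynamics reduces to a classical Markov chain, and barriers can be related to relaxation times \cite{Tem17}. For general commuting projector codes, Bravyi, Poulin and Terhal \cite{BPT10} proved the tradeoff $kd^{2/(D-1)}=O(n)$ between the number $k$ of qubits and the distance $d$. Haah and Preskill \cite{HP12} showed that such codes have a logical operator supported on a slab, but it remained unclear whether a local process can implement it at an appreciable rate. Subsequent work concerned $D=2$: a constant barrier under local topological order \cite{LP13}, triviality of the Gibbs state \cite{Has11}, and a spectral gap for quantum double models \cite{AFH09,KLT16,LPP23}. For $D\ge3$ we know of no earlier lifetime bound for general commuting Hamiltonians below the classical scale $\exp(O(L^{D-1}))$. Theorems~\ref{thm:life} and~\ref{thm:cap} show that the whole class obeys the limits suggested by stabilizer codes. They cannot be deduced from a bound on the mixing time, because the low-temperature Ising model is of the form \eqref{eq:H} and needs time $\exp(cL^{D-1})$ to mix \cite{Tho89}.

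One step of our proof resembles the two-scale disintegration that Piazza and Shen \cite{PS26} used for two-dimensional lattice gauge theory, following \cite{GOVW09}. Once a skeleton is fixed, the blocks that it encloses are conditionally independent, so a functional inequality obtained in one block by Holley--Stroock perturbation \cite{HS87} tensorizes. We show that a similar mechanism works for \eqref{eq:H} even though the exterior of a block is a quantum system, and we repeat it on every scale, much as in classical cutwidth bounds \cite{Mar99,BKMP05}. We apply it only inside sets of codimension one. Their skeletons have codimension two, which is the source of the exponent $D-2$. The outcome is that, at most times beyond $\exp(CbL^{D-2})$, a thin set can be erased and then restored from its neighborhood. The closest earlier results of this kind are those of Chen and Rouz\'e \cite{CR25} and of Bergamaschi, Chen and Vazirani \cite{BCV25}, from whom we also borrow the use of time-averaged entropy production. Their results allow noncommuting terms, but the cost is exponential in the volume of the erased set, whereas ours is exponential in its cross-section.

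In \cite{PS26} the marginal law on the skeleton is controlled by convolution. The Ising example shows that we cannot hope to control our marginals, and we use the no-cloning principle in their place. We cover the lattice by two families of thin sets, each of which can be restored from the other, so whatever survives can be copied. The partitions are adapted from \cite{BT09,BPT10}, and the passage from local recovery to a storage bound follows \cite{FHKK17}.

\begin{remark}
Every commuting Hamiltonian with bounded range, strength and density of spins takes the form \eqref{eq:H} after neighboring sites are grouped, and \eqref{eq:bath} survives the grouping. Periodic boundary conditions are covered by first folding each circle onto an interval. Commutativity, on the other hand, is used throughout, and we prove nothing about noncommuting Hamiltonians.
\end{remark}

\noindent\textbf{AI disclosure:} This paper, including its proofs, was written by Claude, an AI model.

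\section{Entropy production of the thermal dynamics}

From now on $R$ is a finite-dimensional reference system, and operators and channels on $\cH$ are extended by the identity on $R$. The letter $C$ denotes constants that depend only on $D$ and $q$ and may change between occurrences.

For $A\subset\Lambda$, let $\cN_A$ be the algebra of operators on $R\otimes\cH$ that act as the identity on $A$. Given a positive definite operator $W$ on $\cH$, set
\[
\|X\|_W^2=\Tr(XWX^\dagger),\qquad \Var^W_A(X)=\min_{Y\in\cN_A}\|X-Y\|_W^2 .
\]
For a classical system, $\Var_A^\sigma$ is the expected conditional variance given the spins outside $A$. Since $\|X\|_W^2$ is increasing in $W$, we have the Holley--Stroock comparison
\begin{equation}\label{eq:HS}
e^{-s}W\le W'\le e^{s}W\quad\Longrightarrow\quad e^{-s}\Var_A^W\le\Var_A^{W'}\le e^{s}\Var_A^W .
\end{equation}
As the terms of $H$ commute, this applies with $s=\beta JN$ when $W=e^{-\beta H}$ and $W'$ is obtained by deleting $N$ terms from $H$.

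The dynamics enters our proof only through the next lemma. Its first step is a standard comparison between entropy production and the Dirichlet form (see \cite{KT13}), which we prove in the form needed here.

\begin{lemma}\label{lem:EP}
Let $\rho$ be an invertible state on $R\otimes\cH$, and put $\rho_u=e^{u\cL}\rho$ and $X_u=\rho_u^{1/2}\sigma^{-1/2}$. Then
\begin{equation}\label{eq:EP}
\int_0^\infty\sum_{x\in\Lambda}\Var_x^\sigma(X_u)\,\dif u\le e^{Cb}\,n .
\end{equation}
\end{lemma}

\begin{proof}
The state $\rho$ dominates a positive multiple of the stationary operator $\one_R\otimes\sigma$, so every $\rho_u$ is invertible. The marginal $\rho_R$ does not change in time. Consider the relative entropy
\[
F(u)=S(\rho_u\,\|\,\rho_R\otimes\sigma)=-S(\Lambda|R)_{\rho_u}-\Tr(\rho_u\log\sigma).
\]
Each site lies in at most $2^D$ cells, so $\|H\|\le2^DJn$ and
\begin{equation}\label{eq:budget}
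0\le F\le 2n\log q+2\beta\|H\|\le Cbn .
\end{equation}
Its derivative is $F'(u)=-\Tr\big(\cL\rho_u\,(\log\sigma-\log\rho_u)\big)$, which is linear in the generator. The contribution of $\cL'$ to $-F'$ is nonnegative, because relative entropy decreases under $e^{s\cL'}$ \cite{Spo78}.

Fix $u$, write $X=X_u$, and let $\lambda_i$ be the eigenvalues of $\rho_u$. Let $V=T_{x,a}(\omega)$ have matrix elements $V_{ij}$ in the corresponding eigenbasis, and write $\gamma=\gamma_{x,a}$. Since $[H,V]=-\omega V$, the term of \eqref{eq:L} containing $V$ contributes
\[
\gamma(\omega)\sum_{i,j}|V_{ij}|^2\lambda_j\log\frac{\lambda_j}{e^{-\beta\omega}\lambda_i}
\]
to $-F'$. We add the contribution of $V^\dagger=T_{x,a}(-\omega)$ and use detailed balance. By the inequality $(y-z)\log(y/z)\ge4(\sqrt y-\sqrt z)^2$, the result is
\[
\gamma(\omega)\sum_{i,j}|V_{ij}|^2(\lambda_j-e^{-\beta\omega}\lambda_i)\log\frac{\lambda_j}{e^{-\beta\omega}\lambda_i}
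\ge4\gamma(\omega)\big\|V\rho_u^{1/2}-e^{-\beta\omega/2}\rho_u^{1/2}V\big\|_2^2 .
\]
The last norm equals $\|[V,X]\|_\sigma$, because $V\sigma^{1/2}=e^{-\beta\omega/2}\sigma^{1/2}V$. Summing over all $\omega$ counts each contribution twice, so
\begin{equation}\label{eq:SV}
-F'(u)\ge2\sum_{x,a,\omega}\gamma_{x,a}(\omega)\,\|[T_{x,a}(\omega),X]\|_\sigma^2 .
\end{equation}

Let $H_x=\sum_{p\ni x}h_p$. This operator acts on at most $3^D$ sites and has norm at most $2^DJ$. Since $H-H_x$ commutes with $H_x$ and $T_{x,a}$, every frequency of $T_{x,a}$ is a difference of two eigenvalues of $H_x$. Hence there are at most $q^{2\cdot3^D}$ frequencies, and all rates are at least $e^{-2^{D+1}\beta J}$. As $T_{x,a}=\sum_\omega T_{x,a}(\omega)$, Cauchy--Schwarz and \eqref{eq:SV} give
\begin{equation}\label{eq:comm}
\sum_{x,a}\|[T_{x,a},X]\|_\sigma^2\le -e^{Cb}F'(u).
\end{equation}

Finally, $W=\sigma e^{\beta H_x}$ acts as the identity on $x$, so $[T_{x,a},X]W^{1/2}=[T_{x,a},XW^{1/2}]$. Expand $XW^{1/2}=\sum_kM_k\otimes O_k$, where the $M_k$ act on $\cH_x$ and the $O_k$ form a Hilbert--Schmidt orthonormal basis for the remaining factors. Applying \eqref{eq:bath} to the traceless part of each $M_k$, we obtain
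\[
\sum_a\|[T_{x,a},X]\|_W^2\ge\|X-Y\|_W^2\ge\Var_x^W(X),
\]
where $Y\in\cN_{\{x\}}$ is the normalized partial trace of $X$ over $x$. Replacing $W$ by $\sigma$ on both sides costs a factor of at most $e^{2^{D+1}\beta J}$. Together with \eqref{eq:comm}, this gives $\sum_x\Var_x^\sigma(X)\le-e^{Cb}F'(u)$. Now integrate and use \eqref{eq:budget}.
\end{proof}

\section{Disintegration}

Let $W=e^{-\beta H}=\prod_pe^{-\beta h_p}$. For $A\subset\Lambda$ define
\begin{equation}\label{eq:WA}
W_A=\prod_{p\cap A\ne\emptyset}e^{-\beta h_p},\qquad Z_A=\Tr_AW_A,\qquad \Pi_AX=\Tr_A(XW_A)\,Z_A^{-1},
\end{equation}
where partial traces over $A$ are regarded as elements of $\cN_A$. The operator $Z_A$ is positive definite. For a classical system it is the partition function of $A$ as a function of the boundary condition, and $\Pi_A$ is integration against the conditional law. In general $Z_A$ does not commute with $W_A$, and $\Pi_A$ is not a positive map. We need only the following two Hilbert space properties. See \cite{KB16} for related conditional expectations.

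\begin{lemma}\label{lem:proj}
The map $\Pi_A$ is the orthogonal projection onto $\cN_A$ for the norm $\|\cdot\|_W$. In particular, $\Var_A^W(X)=\|X-\Pi_AX\|_W^2$.
\end{lemma}

\begin{proof}
Clearly $\Pi_AX\in\cN_A$. Write $W=W_AW'$ with $W'\in\cN_A$. For every $Y\in\cN_A$,
\[
\Tr_A\big((X-\Pi_AX)WY^\dagger\big)=\big(\Tr_A(XW_A)-(\Pi_AX)Z_A\big)W'Y^\dagger=0 .
\]
Taking the remaining trace shows that $X-\Pi_AX$ is orthogonal to $Y$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $A$ be the disjoint union of $A_1,\dots,A_k$, and suppose that $h_p=0$ for every cell $p$ meeting two of these sets. Then
\begin{equation}\label{eq:tensor}
\Var_A^W(X)\le\sum_{i=1}^k\Var_{A_i}^W(X).
\end{equation}
\end{lemma}

\begin{proof}
By induction it suffices to treat $k=2$. Write $W_i$, $Z_i$ and $\Pi_i$ for the objects \eqref{eq:WA} associated with $A_i$. By assumption,
\[
W_1\in\cN_{A_2},\qquad W_2\in\cN_{A_1},\qquad W_A=W_1W_2=W_2W_1 .
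\]
Tracing the last identity over $A_2$ gives $W_1Z_2=Z_2W_1$. Tracing also over $A_1$ gives $Z_A=Z_1Z_2=Z_2Z_1$. Since $Z_2\in\cN_{A_1}$, it follows that
\[
\Pi_1\Pi_2X=\Tr_{A_1}\big(\Tr_{A_2}(XW_2)Z_2^{-1}W_1\big)Z_1^{-1}
=\Tr_{A}(XW_2W_1)\,Z_2^{-1}Z_1^{-1}=\Pi_AX .
\]
By symmetry, $\Pi_2\Pi_1=\Pi_A$ as well. Commuting orthogonal projections satisfy $1-\Pi_1\Pi_2\le(1-\Pi_1)+(1-\Pi_2)$, which is \eqref{eq:tensor}.
\end{proof}

The lemma does not require us to delete the terms that couple $A$ to its complement. This matters for a slab, which has order $L^{D-1}$ such terms, while only order $L^{D-2}$ terms couple its two halves.

\section{Poincar\'e inequality for thin sets}

We call $A\subset\Z^D$ \emph{$m$-thin} if $|A\cap B|\le m\,r^{D-1}$ for every $r\ge1$ and every lattice cube $B$ with $r^D$ sites. A union of $m$ coordinate hyperplanes is $m$-thin, and so is every subset of an $m$-thin set.

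\begin{proposition}\label{prop:thin}
Let $A\subset\Lambda$ be $m$-thin and contained in a cube of side $\ell$. Then, for every operator $X$ on $R\otimes\cH$,
\begin{equation}\label{eq:thin}
\Var_A^\sigma(X)\le\exp\big(24D2^Dm\beta J\ell^{D-2}\big)\sum_{x\in A}\Var_x^\sigma(X).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are homogeneous in $\sigma$, so we may work with $W=e^{-\beta H}$. Let $K_r$ be the smallest constant such that $\Var^W_A\le K_r\sum_{x\in A}\Var^W_x$ for all $m$-thin sets $A$ in a cube of side $r$ and all Hamiltonians of the form \eqref{eq:H}, with $\beta$ and $J$ fixed. Then $K_1\le1$.

Let $r\ge2$, and assume after a translation that $A\subset\{1,\dots,r\}^D$. The interval $[r/4,3r/4]$ contains at least $\lfloor r/2\rfloor\ge r/3$ integers, and $|A|\le mr^{D-1}$. For each direction $i$ we can therefore find an integer $a_i$ in this interval with
\[
|A\cap\{x_i=a_i\}|\le3mr^{D-2}.
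\]
Splitting according to whether $x_i\le a_i$ or $x_i>a_i$ divides $A$ into $2^D$ pieces $A_j$. Each piece is $m$-thin and lies in a cube of side $r'=\lfloor3r/4\rfloor$. A cell that meets two pieces contains a site of $A\cap\{x_i=a_i\}$ for some $i$. The number of such cells is thus at most
\[
N=3D2^Dmr^{D-2}.
\]

Delete their terms from $H$, and let $W'$ be the resulting weight. We use in turn \eqref{eq:HS}, Lemma~\ref{lem:tensor} for $W'$, the definition of $K_{r'}$, and \eqref{eq:HS} again:
\[
\Var_A^W\le e^{\beta JN}\sum_j\Var_{A_j}^{W'}
\le e^{\beta JN}K_{r'}\sum_{x\in A}\Var_x^{W'}
\le e^{2\beta JN}K_{r'}\sum_{x\in A}\Var_x^W .
\]
Hence $K_r\le\exp(6D2^Dm\beta Jr^{D-2})K_{r'}$. We iterate this bound from $r=\ell$. Since $D\ge3$, we have $\sum_{k\ge0}(3/4)^{k(D-2)}\le4$, and \eqref{eq:thin} follows.
\end{proof}

\section{Recovery of thin sets}

For $A\subset\Lambda$, let $A^+$ be the set of sites of $\Lambda$ within $\ell^\infty$-distance one of $A$, and let $\partial A=A^+\setminus A$. The operators $W_A$ and $Z_A$ act only on $A^+$. The Petz map \cite{Pet86}
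\[
\cR_A(\tau)=W_A^{1/2}Z_A^{-1/2}(\tau\otimes\one_A)Z_A^{-1/2}W_A^{1/2}
\]
is completely positive, and it preserves the trace because $\Tr_AW_A=Z_A$. It is a channel from $\partial A$ to $A^+$, extended by the identity on the other sites. We write $\cP_A=\cR_A\circ\Tr_A$ for the channel that erases $A$ and then rebuilds it.

\begin{lemma}\label{lem:rec}
For every state $\rho$ on $R\otimes\cH$, with $X=\rho^{1/2}\sigma^{-1/2}$,
\[
\|\cP_A\rho-\rho\|_1^2\le16\Var_{A^+}^\sigma(X).
\]
\end{lemma}

\begin{proof}
Write $W=W_AW'$ as before. The factor $W'\in\cN_A$ commutes with $W_A$, and hence with $Z_A$. Since $\Tr_AW=Z_AW'$, we get $\cP_AW=W$, so $\cP_A$ fixes $\sigma$.

Let $Y=\Pi_{A^+}X$. This operator acts trivially on $A^+$, while $\cP_A$ acts only there, so $\cP_A$ also fixes $Y\sigma Y^\dagger$. We have $\rho=X\sigma X^\dagger$, and $\|Y\|_\sigma\le\|X\|_\sigma=1$ by Lemma~\ref{lem:proj}. By H\"older's inequality,
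\[
\|\rho-Y\sigma Y^\dagger\|_1\le\|X-Y\|_\sigma\big(\|X\|_\sigma+\|Y\|_\sigma\big)\le2\Var_{A^+}^\sigma(X)^{1/2}.
\]
Channels contract the trace norm, so $\|\cP_A\rho-\rho\|_1\le2\|\rho-Y\sigma Y^\dagger\|_1$.
\end{proof}

A family $\cF$ of nonempty subsets of $\Lambda$ is \emph{$\ell$-admissible} if the sets $A^+$, for $A\in\cF$, are pairwise disjoint, $8D$-thin, and each contained in a cube of side $\ell$.

\begin{proposition}\label{prop:rec}
Let $\cF$ be $\ell$-admissible. For every state $\rho$ on $R\otimes\cH$, with $\rho_u=e^{u\cL}\rho$,
\begin{equation}\label{eq:rec}
\int_0^\infty\sum_{A\in\cF}\|\cP_A\rho_u-\rho_u\|_1^2\,\dif u\le n\exp\big(Cb\ell^{D-2}\big).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\rho$ is invertible. Apply Lemma~\ref{lem:rec} to each $A$ and Proposition~\ref{prop:thin} to each $A^+$. Since the sets $A^+$ are disjoint, the integrand is at most $\exp(Cb\ell^{D-2})\sum_{x\in\Lambda}\Var_x^\sigma(X_u)$. Lemma~\ref{lem:EP} then gives \eqref{eq:rec}. The general case follows by approximating $\rho$ and using Fatou's lemma.
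\end{proof}

\section{Proof of the main results}

For Theorem~\ref{thm:life} we need the fact that a channel which can be shared among many receivers is nearly entanglement breaking. The following version is due to Navascu\'es, Owari and Plenio \cite{NOP09}, and we include its short proof. The idea of producing many receivers by iterating a recovery map appears in \cite{LW18}.

\begin{lemma}\label{lem:deF}
Let $d=\dim\cH$, let $\cT$ be a channel from $\cH$ to $\cH^{\otimes N}$, and let $\bar\cT$ be the average of its $N$ marginal channels. Then there is an entanglement-breaking channel $\cM$ with $\|\bar\cT-\cM\|_\diamond\le2d^2/N$.
\end{lemma}

\begin{proof}
After permuting the outputs at random, we may assume that the Choi state $\tau$ of $\cT$, which is a state on $R\otimes\cH^{\otimes N}$, is permutation invariant. Viewed as a vector, $\tau^{1/2}$ is a purification of $\tau$ lying in $R\otimes R'\otimes\mathrm{Sym}^N(\cK)$, where $\cK=\cH\otimes\cH'$ has dimension $d^2$. Let $\Omega$ be its marginal on $R\otimes\cK^{\otimes N}$.

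Let $P_N$ be the projection onto $\mathrm{Sym}^N(\cK)$, and let $d_N$ be its rank. For the uniform measure on unit vectors $\phi\in\cK$, we have
\[
\int|\phi\rangle\langle\phi|^{\otimes(N+1)}\,\dif\phi=\frac{P_{N+1}}{d_{N+1}},\qquad
P_{N+1}=\frac1{N+1}\Big(\one+\sum_{i=1}^N(i,N+1)\Big)P_N ,
\]
where $(i,N+1)$ exchanges two factors. Since $d_N/d_{N+1}=(N+1)/(N+d^2)$, these identities give
\[
d_N\int\langle\phi^{\otimes N}|\Omega|\phi^{\otimes N}\rangle\otimes|\phi\rangle\langle\phi|\,\dif\phi
=\frac{N\,\Omega_{R\cK}+\tau_R\otimes\one_{\cK}}{N+d^2}.
\]
The left side is separable. After tracing out $\cH'$, the right side becomes the Choi state of
\[
\cM(\rho)=\frac{N}{N+d^2}\,\bar\cT(\rho)+\frac{d^2}{N+d^2}\,\Tr(\rho)\frac{\one}{d}.
\]
This channel is therefore entanglement breaking, and it satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:life}]
Let $\Lambda_1$ consist of the sites of $\Lambda$ with $x_1\equiv0$ or $1$ modulo $4$, and let $\Lambda_2=\Lambda\setminus\Lambda_1$. Each $\Lambda_i$ is a union of at most $L$ slabs of thickness at most two. These slabs form an $L$-admissible family. Their neighborhoods are disjoint, so $\cP_{\Lambda_i}$ is the composition of the corresponding channels $\cP_A$.

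For any channels $\Phi_1,\dots,\Phi_k$, telescoping and contractivity give
\begin{equation}\label{eq:tele}
\|\Phi_1\cdots\Phi_k\rho-\rho\|_1\le\sum_{i=1}^k\|\Phi_i\rho-\rho\|_1 .
\end{equation}
Put $\cP=\frac12(\cP_{\Lambda_1}+\cP_{\Lambda_2})$. By \eqref{eq:tele}, Cauchy--Schwarz, Proposition~\ref{prop:rec} and $n\le L^D$, every initial state $\rho$ satisfies
\begin{equation}\label{eq:avg}
\frac1t\int_0^t\|\cP\rho_u-\rho_u\|_1\,\dif u
\le\Big(\frac{Ln\exp(CbL^{D-2})}{t}\Big)^{1/2}\le\exp(CbL^{D-2})\,t^{-1/2}.
\end{equation}

The map $\cR_{\Lambda_2}$ takes its input from $\Lambda_1$, and $\cR_{\Lambda_1}$ takes its input from $\Lambda_2$. Hence $\cR_{\Lambda_2}\otimes\cR_{\Lambda_1}$ is a channel from $\cH$ to $\cH\otimes\cH$, with marginals $\cP_{\Lambda_2}$ and $\cP_{\Lambda_1}$. Applying it at every vertex of a binary tree of depth $j$ gives a channel with $2^j$ outputs, whose average marginal is $\cP^j$. Take
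\[
j=\lceil\log_2(d^2t)\rceil\le C(n+\log t).
\]
Lemma~\ref{lem:deF} provides an entanglement-breaking channel $\cM$ with $\|\cP^j-\cM\|_\diamond\le2/t$. Define
\[
\cM_t=\frac1t\int_0^te^{(t-u)\cL}\,\cM\,e^{u\cL}\,\dif u .
\]
Entanglement-breaking channels form a closed convex set that is stable under composition with arbitrary channels, so $\cM_t$ is entanglement breaking. By \eqref{eq:tele} and \eqref{eq:avg},
\[
\|e^{t\cL}\rho-\cM_t\rho\|_1\le\frac1t\int_0^t\|\rho_u-\cM\rho_u\|_1\,\dif u
\le j\exp(CbL^{D-2})\,t^{-1/2}+\frac2t .
\]
The right side does not depend on $R$ or $\rho$. After enlarging $C$, it is at most $\exp(CbL^{D-2})t^{-1/3}$.
\end{proof}

For Theorem~\ref{thm:cap} the thin sets must have a prescribed diameter $\ell$. Cutting slabs into pieces would leave a fraction of order $1/\ell$ of the sites uncovered. Nested shells leave only a fraction of order $1/\ell^2$.

\begin{lemma}\label{lem:shells}
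For every integer $\ell\ge8$ there is a partition $\Lambda=\Lambda_1\sqcup\Lambda_2\sqcup\Gamma$ such that $|\Gamma|\le25D^2n/\ell^2$ and each $\Lambda_i$ is the union of an $\ell$-admissible family $\cF_i$.
\end{lemma}

\begin{proof}
For $x\in\Z^D$, let $\delta_i(x)=\dist(x_i,\ell\Z)$ and $\delta(x)=\min_i\delta_i(x)$. Let $\Gamma$ consist of the sites of $\Lambda$ for which $\delta_i\le3$ for at least two indices $i$. This condition has density at most $\binom D2(7/\ell)^2$ in $\Z^D$. By averaging over translations, we may position $\Lambda$ so that $|\Gamma|\le25D^2n/\ell^2$.

The hyperplanes $\{x_i\in\ell\Z\}$ cut space into open cubes. For $j\ge1$, the \emph{$j$th shell} of such a cube is the set of its sites in $\Lambda\setminus\Gamma$ with $\delta\in\{2j,2j+1\}$. Every other site of $\Lambda\setminus\Gamma$ has $\delta_i\le1$ for exactly one $i$, and $\delta_k\ge4$ for all $k\neq i$. We group these sites into \emph{faces} according to three data: the index $i$, the multiple of $\ell$ nearest to $x_i$, and the integers $\lfloor x_k/\ell\rfloor$ for $k\ne i$. Let $\cF_1$ consist of the nonempty faces and even shells, and let $\cF_2$ consist of the nonempty odd shells.

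Distinct members of the same family are at $\ell^\infty$-distance at least three. For two shells of the same cube, and for a face and an even shell, this holds because $\delta$ is $1$-Lipschitz. Shells of different cubes are at distance at least four. Faces with different indices $i$ are at distance at least three because each $\delta_i$ is $1$-Lipschitz. Distinct faces with the same index are at distance at least $\min(8,\ell-2)$. The neighborhoods $A^+$ within each family are therefore disjoint.

The neighborhood of a face lies in five coordinate hyperplanes, and that of a shell lies in $8D$ of them. Each neighborhood fits in a cube of side $\ell$. Both families are thus $\ell$-admissible.
\end{proof}

We also use Winter's continuity bound \cite[Lemma 2]{Win16}. If $\frac12\|\rho-\tau\|_1\le\eps\le1$ for two states of a bipartite system $UV$, then
\begin{equation}\label{eq:AFW}
|S(U|V)_\rho-S(U|V)_\tau|\le2\eps\log\dim U+\log(1+\eps)+\eps\log(1+1/\eps)\le2\eps\log\dim U+2\sqrt\eps .
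\end{equation}
The second inequality follows from $\log(1+y)\le\sqrt y$.

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Taking $N$ well-separated copies of our system gives another system satisfying \eqref{eq:H}--\eqref{eq:bath}, with $Nn$ sites. It therefore suffices to bound $-S(R|\Lambda)_{\rho_t}$ by the right side of \eqref{eq:cap}, for every initial state $\rho$.

Fix $\ell\ge8$ and take the partition from Lemma~\ref{lem:shells}. By Proposition~\ref{prop:rec}, there is a time $u\in[0,t]$ at which the numbers $\eps_A=\frac12\|\cP_A\rho_u-\rho_u\|_1$ satisfy
\begin{equation}\label{eq:good}
\sum_{A\in\cF_1\cup\cF_2}\eps_A^2\le\frac nt\exp(Cb\ell^{D-2}).
\end{equation}
By data processing, $-S(R|\Lambda)_{\rho_t}\le-S(R|\Lambda)_{\rho_u}$. All entropies below refer to $\rho_u$ unless indicated otherwise.

Let $A\in\cF_1\cup\cF_2$, and let $O_A$ denote the system formed by $R$ and $\Lambda\setminus A^+$. The state $\cP_A\rho_u$ is obtained from the marginal of $\rho_u$ on $O_A\,\partial A$ by a channel from $\partial A$ to $A^+$. Hence $I(O_A:A^+)_{\cP_A\rho_u}\le I(O_A:\partial A)$. Writing $I(O_A:A^+)=S(A^+)-S(A^+|O_A)$ and applying \eqref{eq:AFW} to both terms, we find
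\begin{equation}\label{eq:CMI}
I(A:O_A\,|\,\partial A)\le I(O_A:A^+)-I(O_A:A^+)_{\cP_A\rho_u}\le C|A^+|\sqrt{\eps_A}.
\end{equation}

Enumerate $\cF_i$ as $A_1,A_2,\dots$, and let $G_k=(\Lambda\setminus\Lambda_i)\cup A_1\cup\dots\cup A_{k-1}$. Admissibility gives $\partial A_k\subset G_k$. By the chain rule and strong subadditivity,
\begin{align*}
S(R\,|\,\Lambda\setminus\Lambda_i)-S(R|\Lambda)
&=\sum_k\big(S(A_k|G_k)-S(A_k|RG_k)\big)\\
&\le\sum_k\big(S(A_k|\partial A_k)-S(A_k|O_{A_k}\partial A_k)\big)
=\sum_{A\in\cF_i}I(A:O_A\,|\,\partial A).
\end{align*}
On the other hand, $\Lambda_1$ and $\Lambda_2$ are disjoint, so weak monotonicity gives $S(R|\Lambda_1)+S(R|\Lambda_2)\ge0$. Conditioning also on $\Gamma$ lowers each of these two terms by at most $2|\Gamma|\log q$. Therefore
\[
S(R\,|\,\Lambda\setminus\Lambda_2)+S(R\,|\,\Lambda\setminus\Lambda_1)\ge-4|\Gamma|\log q .
\]
Combining the last two displays with \eqref{eq:CMI}, we obtain
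\[
-S(R|\Lambda)\le2|\Gamma|\log q+C\sum_{A\in\cF_1\cup\cF_2}|A^+|\sqrt{\eps_A}.
\]
We have $\sum_A|A^+|\le2n$ and $|A^+|\le\ell^D$. By H\"older's inequality, the last sum is at most $(2n)^{3/4}(\ell^D\sum_A\eps_A^2)^{1/4}$. In view of \eqref{eq:good}, there is $C_1=C_1(D,q)>0$ such that
\begin{equation}\label{eq:final}
-S(R|\Lambda)_{\rho_t}\le Cn\Big(\ell^{-2}+\exp(C_1b\ell^{D-2})\,t^{-1/4}\Big).
\end{equation}

Now choose $\ell=\big\lfloor(\log t/(8C_1b))^{1/(D-2)}\big\rfloor$. If $\ell<8$, then $\log t\le Cb$, and the trivial bound $-S(R|\Lambda)\le n\log q$ implies \eqref{eq:cap}. If $\ell\ge8$, the right side of \eqref{eq:final} is at most $Cn(\ell^{-2}+t^{-1/8})$. Since $b\ge1$, both terms are bounded by $Cn(b/\log t)^{2/(D-2)}$.
\end{proof}

\section{Discussion on the optimality of the bounds}

The constants in our theorems do not depend on $\beta$. We now show that, as estimates uniform in $\beta$, both theorems are optimal for $D=3$ up to the value of $C$. This lower bound is not new in substance. The argument goes back to Bravyi and Haah \cite{BH13}, and it was applied to layer codes in \cite{GCC25,Wil25}. We give a short version that fits our conventions.

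Let $H=\frac12\sum_{i=1}^m(\one-g_i)$ be a Pauli stabilizer Hamiltonian on $n_0$ qubits. Take the single-qubit Pauli matrices as couplings, the rates $\gamma(\omega)=\min(1,e^{\beta\omega})$, and $\cL'=-i[H,\cdot\,]$. The syndrome $s(P)\in\{0,1\}^m$ of a Pauli operator $P$ records which generators anticommute with $P$, and its weight $|s(P)|$ is the energy of $P$. A \emph{path} is a sequence of Pauli operators that starts at the identity and changes one qubit at a time. The \emph{energy barrier} $\Delta$ is the minimum, over paths ending at a nontrivial logical operator, of the largest energy along the path.

\begin{proposition}\label{prop:lower}
If $\beta\ge2\log m$, there is a decoder which restores every ground state of $H$ at time $t$, together with its entanglement with $R$, with failure probability at most $9n_0t\,e^{-\beta\Delta/2}$.
\end{proposition}

\begin{proof}
If $\rho$ is supported on the ground space, then $\rho_t=\mathbf E[P_t\rho P_t^\dagger]$. Here $P_t$ is the Markov chain on Pauli operators which starts at the identity and makes single-qubit moves at Metropolis rates.

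Suppose that $P$ and $P'$ have the same syndrome and that both are endpoints of paths with energies below $\Delta$. Follow the first path, and then undo the steps of the second in reverse order. The resulting path ends at $PP'$, up to a phase, and its energies stay below $\Delta$. Hence $PP'$ is a stabilizer up to a phase. Measuring the syndrome therefore allows us to correct $P_t$ whenever the energy has stayed below $\Delta$ up to time $t$.

The syndrome process starts at $0$, is reversible for the weights $e^{-\beta|s|}$, and has total jump rate at most $3n_0$. Its law is bounded by these weights at all times, since this holds initially. By reversibility, the expected number of jumps into $\{|s|\ge\Delta\}$ before time $t$ is at most
\[
3n_0t\sum_{|s|\ge\Delta}e^{-\beta|s|}\le3n_0t\,e^{-\beta\Delta/2}\big(1+e^{-\beta/2}\big)^m\le9n_0t\,e^{-\beta\Delta/2}.\qedhere
\]
\end{proof}

Williamson and Baspin \cite{WB24} constructed, for infinitely many $\ell$, stabilizer codes in a three-dimensional box of side $\ell$ with the following properties. The generators have bounded range, the densities of qubits and generators are bounded, and
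\[
k\ge c\ell,\qquad\Delta\ge c\ell ,
\]
where $k$ is the number of logical qubits and $c>0$ is an absolute constant. After grouping sites, these \emph{layer codes} satisfy \eqref{eq:H}--\eqref{eq:bath} with $q$ and $J$ absolute constants.

Let $\ell$ be large and $\beta\ge7\log\ell$. By Proposition~\ref{prop:lower}, all $k$ qubits survive until time $t=e^{c\beta\ell/4}$, with failure probability at most $1/100$. This matches Theorem~\ref{thm:life} with $L=\ell$. By \eqref{eq:AFW} and data processing, one such code then has $-S(R|\Lambda)_{\rho_t}\ge k/3$ for a maximally entangled input. If we place many independent copies side by side, with $n$ sites in total, we get
\[
Q(e^{t\cL})\ge c'n\,\ell^{-2}=c''n\Big(\frac{\beta}{\log t}\Big)^2 .
\]
This matches Theorem~\ref{thm:cap} for arbitrarily large $n$, at times reaching a double exponential of $\beta$.

\begin{remark}
Proposition~\ref{prop:lower} applies in any dimension. It gives the same conclusion for any family of local stabilizer codes with $k$ and $\Delta$ of order $\ell^{D-2}$; see \cite{LWH23} for constructions with these parameters.
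\end{remark}

\begin{remark}
The lower bounds above require $\ell\le e^{\beta/7}$. When $\beta$ is fixed and $L\to\infty$, our upper bounds continue to hold, but we do not determine whether a lifetime $\exp(cL^{D-2})$ is attained exactly. For constructions in that regime we refer to \cite{BDL26,Yua26}.
\end{remark}

\end{document}
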